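\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\def\fra{\mathfrak{A}}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\def\ov{\overline}
\def\co{\operatorname{co}}
\def\fin{\operatorname{fin}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\di{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\newcommand{\fr}{Fr\'echet\ }

\begin{document}

\title[Affine Baire-one mappings]{Affine Baire-one mappings characterize the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

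\begin{abstract}
We prove that a \fr space $F$ has the approximation property if and only if every affine Baire-one mapping from a compact convex set to $F$ is the pointwise limit of a sequence of continuous affine mappings. For Banach spaces the approximation needs no increase of the norm. It follows that the compact approximation property is not sufficient. This answers two questions of Kalenda and Spurn\'y. One metrizable compact convex set serves as a test domain for all $F$. The characterization extends to all closed convex target sets with an internal point, and we show that it fails for general closed convex sets.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mokobodzki, a real affine function of the first Baire class on a compact convex set is the pointwise limit of a sequence of continuous affine functions. Mercourakis and Stamati \cite{MeSta} considered mappings with values in a Banach space $E$ and noticed that the statement may then fail. Kalenda and Spurn\'y \cite[Theorem 2.2]{KS}, correcting and strengthening a result of \cite{MeSta}, proved it for spaces $E$ with the $\lambda$-bounded approximation property. In their theorem a mapping into $B_E$ is approximated by mappings into $\lambda B_E$. They asked whether the approximation property, or the compact approximation property, is enough \cite[Question 10.1]{KS}, and whether the factor $\lambda$ can be removed \cite[Question 10.2]{KS}.

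Two other questions from \cite{KS} were answered by Spurn\'y \cite{Sp}. The vector-valued Mokobodzki theorem was applied in \cite{RS}, again under the bounded approximation property, and we know of no earlier improvement of it. In this paper we determine exactly the \fr spaces for which it holds.

The results are stated in Section~\ref{S:main}. Section~\ref{S:aux} contains four lemmata. Sufficiency of the approximation property is proved in Section~\ref{S:suff} and necessity in Section~\ref{S:nec}. Section~\ref{S:ex} contains a counterexample for convex target sets, and Section~\ref{S:sharp} comments on the assumptions. We first fix the terminology.

\subsection{Baire classes}
Locally convex spaces are Hausdorff and real, and convex sets are nonempty. Complex spaces are regarded as real ones. A compact convex set always lies in some locally convex space.

For a family $\G$ of mappings into a topological space put $(\G)_0=\G$. For $0<\alpha<\omega_1$ let $(\G)_\alpha$ consist of the pointwise limits of sequences from $\bigcup_{\beta<\alpha}(\G)_\beta$. If the target is a locally convex space and the limits are taken in its weak topology, we write $(\G)^w_\alpha$.

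Let $X$ be a compact convex set and $C$ a convex subset of a locally convex space. The symbols $\C(X,C)$, $\fra(X,C)$ and $\fra_{\fin}(X,C)$ stand for the mappings $X\to C$ which are, respectively, continuous, continuous affine, and continuous affine with finite-dimensional range. The classes generated by these families are denoted by $\C_\alpha(X,C)$, $\fra_\alpha(X,C)$ and $\fra_{\fin,\alpha}(X,C)$. By $C_w$ we mean $C$ with the weak topology.

\subsection{Compact convex sets}
The following standard results will be used.

\begin{fact}\label{F:basic}
Let $X$ be a compact convex set and $F$ a \fr space.
\begin{itemize}
\item[(a)] Every affine function in $\C_1(X,\er)$ belongs to $\fra_1(X,\er)$.
\item[(b)] A pointwise weakly convergent sequence of bounded affine mappings $X\to F$ is uniformly bounded. Every affine $f\in\C_1(X,F)$ is bounded.
\item[(c)] If $K\subset F$ is compact and convex, the functions $\tau|_K+c$, where $\tau\in F^*$ and $c\in\er$, are uniformly dense in $\fra(K,\er)$.
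\item[(d)] If $f\in\C_1(X,F)$ has values in a closed convex set $C$, then $f\in\C_1(X,C)$.
\end{itemize}
\end{fact}

Assertion (a) is the Mokobodzki theorem \cite[Theorem 4.24]{LMNS} and (c) is \cite[Corollary I.1.5]{Al}. Assertion (d) holds because $C$ is a retract of $F$ by Dugundji's theorem \cite{Du}. For (b), recall that the unit ball of $\fra(X,\er)^*$ is $\co(X\cup -X)$, so bounded real affine functions on $X$ extend to bounded functionals on $\fra(X,\er)^*$. The scalar case thus follows from the uniform boundedness principle and (a). The general case follows since weakly bounded sets are bounded.

\subsection{Approximation properties}
A locally convex space has the \emph{approximation property} if its identity can be approximated, uniformly on precompact sets, by continuous finite-rank operators. For a complex space it does not matter whether the operators are real-linear or complex-linear, as one may replace $L$ by $y\mapsto\frac12(Ly-iL(iy))$. Allowing compact operators gives the \emph{compact approximation property} of a Banach space. See \cite{Ca} for these notions and their bounded variants.

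We say that a closed convex subset $C$ of a \fr space has the \emph{affine approximation property} if, for each compact convex $K\subset C$, the inclusion $K\to C$ is a uniform limit of elements of $\fra_{\fin}(K,C)$.

A point $c\in C$ is \emph{internal} if for each $y\in C$ there is $t>0$ with $c-t(y-c)\in C$. Interior points and centres of symmetry are internal, and every finite-dimensional convex set has an internal point.

\section{Main results}\label{S:main}

Throughout the paper, $X_0$ is the metrizable compact convex set constructed in Proposition~\ref{P:univ}. It does not depend on the target space.

\begin{thm}\label{T:main}
For a \fr space $F$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $F$ has the approximation property.
\item[(ii)] If $X$ is a compact convex set and $C\subset F$ is a closed convex set with nonempty interior, then every affine $f\in\C_1(X,C)$ belongs to $\fra_{\fin,1}(X,C)$.
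\item[(iii)] If $X$ is a compact convex set, then every affine $f\in\C_1(X,F)$ belongs to $\fra_1(X,F)$.
\item[(iv)] Every affine $f\in\C_1(X_0,F)$ with compact range belongs to $\fra_\alpha(X_0,F_w)$ for some $\alpha<\omega_1$.
\end{itemize}
\end{thm}

The approximation property is strictly weaker than the bounded one \cite{FJ}. Further, Willis \cite{Wi} constructed a separable reflexive space which has the compact approximation property and fails the approximation property. Hence Theorem~\ref{T:main} gives the following complete answer to \cite[Questions 10.1 and 10.2]{KS}.

\begin{cor}\label{C:answers}\
\begin{itemize}
\item[(a)] If $X$ is a compact convex set and $E$ is a Banach space with the approximation property, then every affine $f\in\C_1(X,B_E)$ belongs to $\fra_1(X,B_E)$.
\item[(b)] There are a separable reflexive space $E$ with the compact approximation property and an affine $f\in\C_1(X_0,E)$ which has compact range and lies in no class $\fra_\alpha(X_0,E)$.
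\end{itemize}
\end{cor}

Assertion (a) has predecessors in operator theory. Applied to the weak$^*$-to-norm identity on the ball of a separable dual space, it reduces to Grothendieck's theorem that for such spaces the approximation property implies the metric one (see \cite{Ca}). Lima, Nygaard and Oja \cite{LNO} characterized the approximation property of $E$ by the possibility of approximating weakly compact contractions into $E$, pointwise, by nets of finite-rank contractions.

We derive Theorem~\ref{T:main} from a result on convex target sets, in which nothing is required of the surrounding \fr space.

\begin{thm}\label{T:convex}
For a closed convex subset $C$ of a \fr space the following assertions are equivalent.
\begin{itemize}
\item[(i)] $C$ has the affine approximation property.
\item[(ii)] If $X$ is a compact convex set, then every affine $f\in\C_1(X,C)$ with relatively compact range belongs to $\fra_{\fin,1}(X,C)$.
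\item[(iii)] Every affine $f\in\C_1(X_0,C)$ with compact range belongs to $\fra_\alpha(X_0,C_w)$ for some $\alpha<\omega_1$.
\end{itemize}
If $C$ has an internal point, they are also equivalent to the following one.
\begin{itemize}
\item[(iv)] If $X$ is a compact convex set, then every affine $f\in\C_1(X,C)$ belongs to $\fra_{\fin,1}(X,C)$.
\end{itemize}
\end{thm}

So (i) and (iv) are equivalent whenever $C$ is compact, or symmetric, or has nonempty interior. They are not equivalent in general.

\begin{example}\label{E:convex}
There are a bounded closed convex subset $C$ of a Banach space, a metrizable compact convex set $X$ and an affine $f\in\C_1(X,C)$ such that $C$ has the affine approximation property and $f\notin\bigcup_{\alpha<\omega_1}\fra_\alpha(X,C)$.
\end{example}

\section{Auxiliary results}\label{S:aux}

In this section $X$ is a compact convex set and $F$ is a \fr space.

\subsection{Testing affine classes by measures}
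For a continuous seminorm $p$ on $F$ let $B_p=\{\tau\in F^*\setsep\abs{\tau}\le p\}$. This set is weak$^*$ compact, and $p(y)=\max_{\tau\in B_p}\abs{\tau(y)}$ for $y\in F$. Given $g\colon X\to F$, put $\widehat g(x,\tau)=\tau(g(x))$. If $g$ is continuous, then $\widehat g$ is continuous on $X\times B_p$, because $B_p$ is equicontinuous.

Let $\B$ be the space of all bounded $g\colon X\to F$ such that $\widehat g$ is Borel on each $X\times B_p$. It contains all bounded elements of $\C_1(X,F)$. A \emph{test functional} is a functional
\begin{equation}\label{eq:test}
\Lambda(g)=\int_{X\times B_p}\widehat g\di\mu,\qquad g\in\B,
\end{equation}
where $p$ is a continuous seminorm and $\mu$ is a signed Radon measure on $X\times B_p$. If a uniformly bounded sequence $(g_n)$ in $\B$ converges to $g$ pointwise weakly, then $g\in\B$ and $\Lambda(g_n)\to\Lambda(g)$ by the dominated convergence theorem.

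The next lemma develops the convex-combination argument of \cite[Proposition 2.8]{MeSta} and \cite[Lemma 3.4]{KS}, which concerns the second class.

\begin{lemma}\label{L:test}
Let $\G\subset\fra(X,F)$ be convex and let $f\in\C_1(X,F)$ be affine. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $f\in(\G)_1$.
\item[(b)] $f\in(\G)^w_\alpha$ for some $\alpha<\omega_1$.
\item[(c)] $\Lambda(f)\le\sup\Lambda(\G)$ for every test functional $\Lambda$.
\end{itemize}
If they hold and $f$ is continuous, then $f$ is a uniform limit of elements of $\G$.
\end{lemma}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c) The family of all affine $g\in\B$ with $\Lambda(g)\le\sup\Lambda(\G)$ contains $\G$. By Fact~\ref{F:basic}(b) it is closed under pointwise weak limits of sequences. So it contains $f$.

(c)$\Rightarrow$(a) By Fact~\ref{F:basic}(b,d) there is a uniformly bounded sequence $(h_n)$ in $\C(X,F)$ converging pointwise to $f$. If $f$ is continuous, take $h_n=f$. Let $p_1\le p_2\le\cdots$ be seminorms generating the topology of $F$.

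Fix $k\in\en$ and consider the images of $\G$ and of $\co\{h_n\setsep n\ge k\}$ in $\C(X\times B_{p_k},\er)$ under $g\mapsto\widehat g$. If these convex sets had positive distance, the Hahn--Banach theorem would give a test functional $\Lambda$ with $\inf_{n\ge k}\Lambda(h_n)>\sup\Lambda(\G)$. This contradicts (c), since $\Lambda(h_n)\to\Lambda(f)$. Hence there are $g_k\in\G$ and $u_k\in\co\{h_n\setsep n\ge k\}$ with
\[
\sup_{x\in X}p_k(g_k(x)-u_k(x))<1/k.
\]
By local convexity $u_k\to f$ pointwise, and so $g_k\to f$ pointwise. If $f$ is continuous, then $u_k=f$ and the convergence is uniform.
\end{proof}

\subsection{Rescaling into a compact set}
The approximation property gives information on compact sets only. The following lemma allows us to apply it to mappings whose range is merely bounded.

\begin{lemma}\label{L:weight}
Let $C\subset F$ be a closed convex set containing $0$, let $f\in\C_1(X,C)$ be bounded, let $\nu$ be a finite positive Borel measure on $X$ and let $\ep>0$. Then there are a Borel function $w\colon X\to[1,\infty)$ and a compact convex set $K$ with $0\in K\subset C$ such that
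\[
\int_X(w-1)\di\nu\le\ep\qquad\text{and}\qquad f/w\in K\quad\nu\text{-almost everywhere.}
\]
\end{lemma}

\begin{proof}
The set $Y=\ov{f(X)}$ is bounded. It lies in the closure of a $\sigma$-compact set, so it is a Polish space. Since $f$ is Borel measurable and finite Borel measures on $Y$ are tight, there are compact sets $K_1\subset K_2\subset\dots\subset Y$ with $\nu(X\setminus f^{-1}(K_n))\le2^{-n}\ep$.

Let $w(x)$ be the least $n$ with $f(x)\in K_n$. On the null set where there is no such $n$, put $w=1$. Then
\[
\int_X(w-1)\di\nu=\sum_{n=1}^\infty\nu(\{w>n\})\le\ep.
\]
Since $Y$ is bounded, $\{0\}\cup\bigcup_n\frac1nK_n$ is a compact subset of $C$. Its closed convex hull $K$ is compact, because $F$ is complete, and has the required properties.
\end{proof}

\subsection{The affine approximation property}

\begin{lemma}\label{L:global}
Let $C\subset F$ be a closed convex set with the affine approximation property, $K\subset C$ a compact convex set and $U$ a neighborhood of $0$ in $F$. Then there is a continuous affine mapping $L$ of $F$ into a finite-dimensional affine subspace of the affine hull of $C$ such that $L(K)\subset C$ and $L(y)-y\in U$ for $y\in K$.
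\end{lemma}

\begin{proof}
Take $g\in\fra_{\fin}(K,C)$ uniformly close to the inclusion. Let $A$ be the affine hull of $D=g(K)$ and let $d$ be an interior point of $D$ relative to $A$. For small $t>0$ the mapping $g'=(1-t)g+td$ is uniformly close to $g$, and $g'(K)$ is a compact subset of the relative interior of $D$. Apply Fact~\ref{F:basic}(c) to the coordinates of $g'$ in an affine coordinate system of $A$. This gives continuous affine mappings $L\colon F\to A$ arbitrarily close to $g'$ on $K$. If $L$ is close enough, then $L(K)\subset D\subset C$.
\end{proof}

\begin{lemma}\label{L:body}
A closed convex set $C\subset F$ with nonempty interior has the affine approximation property if and only if $F$ has the approximation property.
\end{lemma}

\begin{proof}
We may assume that $C$ is a neighborhood of $0$. Fix a continuous seminorm $p$ and $\ep>0$.

Suppose that $F$ has the approximation property and $K\subset C$ is compact and convex. Choose $t\in(0,1)$ with $(1-t)p\le\ep$ on $K$. Then choose a finite-rank operator $L$ such that $Ly-y\in(1-t)C$ and $p(Ly-y)\le\ep$ for $y\in K$. For these $y$ we get $tLy\in tC+(1-t)C=C$ and $p(tLy-y)\le2\ep$.

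Conversely, suppose that $C$ has the affine approximation property and $H\subset F$ is compact. For some $s>0$ the compact convex set $K=s\,\ov{\co}(H\cup\{0\})$ lies in $C$. Take $L$ from Lemma~\ref{L:global} with $p(L(y)-y)\le s\ep$ on $K$. The finite-rank operator $T=L-L(0)$ satisfies $p(Ty-y)\le2\ep$ on $H$.
\end{proof}

\section{Sufficiency of the approximation property}\label{S:suff}

The natural approximants of $f$ are the mappings $L\circ f$ with $L$ as in Lemma~\ref{L:global}. They need not be uniformly bounded and need not have values in $C$. We show that they satisfy the required estimates in the mean, which is enough for Lemma~\ref{L:test}.

\begin{prop}\label{P:suff}
Let $C$ be a closed convex subset of a \fr space $F$. Suppose that $C$ has the affine approximation property and an internal point. If $X$ is a compact convex set, then every affine $f\in\C_1(X,C)$ belongs to $\fra_{\fin,1}(X,C)$.
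\end{prop}

\begin{proof}
After a translation, $0$ is an internal point of $C$. Then $E=\bigcup_{t>0}tC$ is a linear space, equal to the affine hull of $C$. The gauge
\[
\rho(y)=\inf\{t>0\setsep y\in tC\},\qquad y\in E,
\]
is finite and sublinear. In particular, it is continuous on each finite-dimensional subspace of $E$.

\smallskip
\emph{Step 1. There are $M\ge0$ and a neighborhood $V$ of $0$ in $F$ such that $\rho(-y)\le M$ for all $y\in C\cap V$.}

Otherwise there are $y_n\in C$ with $y_n\to0$ and $\rho(-y_n)\ge4^n$. The point $y=\sum_{n\ge1}2^{-n}y_n$ and all the points $y-2^{-n}y_n$ belong to $C$. Hence, for every $n$,
\[
2^n\le\rho(-2^{-n}y_n)\le\rho(-y)+\rho(y-2^{-n}y_n)\le\rho(-y)+1,
\]
which is impossible.

\smallskip
Now put $\G=\fra_{\fin}(X,C)$. Let $\Lambda$ be a test functional, given by $p$ and $\mu$ as in \eqref{eq:test}. By Lemma~\ref{L:test} it suffices to prove that $\Lambda(f)\le c$ for every real number $c>\sup\Lambda(\G)$. Fix such a number. It is positive, since $0\in\G$.

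\smallskip
\emph{Step 2. There is a Radon probability $\nu$ on $X$ such that
\begin{equation}\label{eq:dom}
\Lambda(g)\le c\int_X\rho\circ g\di\nu
\end{equation}
for every affine $g\in\C_1(X,F)$ with values in a finite-dimensional subspace of $E$.}

We argue as in the proof of the Pietsch domination theorem. If $g\in\fra_{\fin}(X,E)$ and $t>\max\rho\circ g$, then $g/t\in\G$. Hence $\Lambda(g)\le c\max\rho\circ g$. It follows that the convex cone
\[
W=\{\varphi\in\C(X,\er)\setsep\varphi\ge c\,\rho\circ g-\Lambda(g)\text{ for some }g\in\fra_{\fin}(X,E)\}
\]
is disjoint from the open convex cone of strictly negative functions. So there is a nonzero Radon measure $\nu$ which is nonnegative on $W$. As $W$ contains all nonnegative functions, $\nu$ is positive, and we normalize it to be a probability. This gives \eqref{eq:dom} for $g\in\fra_{\fin}(X,E)$.

Let $g$ be an affine Baire-one mapping with values in a finite-dimensional space $E_0\subset E$. By Fact~\ref{F:basic}(a,b), applied to the coordinates, $g$ is the pointwise limit of a uniformly bounded sequence from $\fra(X,E_0)$. Since $\rho$ is continuous on $E_0$, inequality \eqref{eq:dom} passes to the limit.

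\smallskip
\emph{Step 3. $\Lambda(f)\le c$.}

Let $\sigma$ be the image of $\abs{\mu}$ under the projection onto $X$, and let $\ep>0$. The mapping $f$ is bounded by Fact~\ref{F:basic}(b). Take $w$ and $K$ from Lemma~\ref{L:weight} for the measure $\nu+\sigma$. Then take $L$ from Lemma~\ref{L:global} for $K$ and $U=V\cap\{p\le\ep\}$. Since $0\in K$, we have $L(0)\in C\cap U$. Thus $p(L(0))\le\ep$ and, by Step 1, $\rho(-L(0))\le M$.

Because $L$ is affine on all of $F$,
\[
L\circ f=w\,L(f/w)-(w-1)L(0).
\]
At $(\nu+\sigma)$-almost every point we have $f/w\in K$, and therefore
\[
\rho(L\circ f)\le w+(w-1)M,\qquad p(L\circ f-f)\le w\ep+(w-1)\ep.
\]
Step 2 applies to $L\circ f$. Consequently
\begin{align*}
\Lambda(f)&\le\Lambda(L\circ f)+\int_Xp(L\circ f-f)\di\sigma\\
&\le c\int_X\bigl(1+(M+1)(w-1)\bigr)\di\nu+\ep\int_X\bigl(1+2(w-1)\bigr)\di\sigma\\
&\le c\bigl(1+(M+1)\ep\bigr)+\ep(\norm{\mu}+2\ep).
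\end{align*}
Letting $\ep\to0$ we get $\Lambda(f)\le c$.
\end{proof}

\section{A universal domain and necessity of the approximation property}\label{S:nec}

We need a compact convex set whose identity has finite-dimensional affine approximations, and of which every metrizable compact convex set is an affine retract of the first Baire class. The construction is modelled on the spaces of convergent sequences with terms in increasing finite-dimensional spaces, used by Lusky \cite{Lu} and by Johnson and Oikhberg \cite{JO}. We treat all compact convex sets at once by placing them on the branches of a tree, an idea familiar from Schechtman's construction of a universal basis \cite{Sch}.

\begin{prop}\label{P:univ}
There is a metrizable compact convex set $X_0$ with the following properties.
\begin{itemize}
\item[(a)] The identity of $X_0$ is the pointwise limit of a sequence $(R_n)$ in $\fra_{\fin}(X_0,X_0)$.
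\item[(b)] For every metrizable compact convex set $K$ there are $e\in\fra(K,X_0)$ and an affine $\pi\in\C_1(X_0,K)$ with $\pi\circ e=\id_K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q=[-1,1]^\en$. Let $P_n$ be the projection of $\er^\en$ which replaces all coordinates after the $n$-th one by zeros. List all finite rational combinations of the coordinate functionals in a sequence $(\ell_n)$ such that $\ell_n=\ell_n\circ P_n$. This can be arranged by repeating the zero functional. Put
\[
S=\{(b,x)\in\{0,1\}^\en\times Q\setsep b_n\ell_n(x)\le1\text{ for all }n\},\qquad K_b=\{x\setsep(b,x)\in S\}.
\]
The set $S$ is compact, each $K_b$ is a compact convex set containing $0$, and
\begin{equation}\label{eq:trunc}
(b,x)\in S\ \Longrightarrow\ (P_nb,P_nx)\in S.
\end{equation}

Let $D$ be the set of all finite sequences of zeros and ones. We write $s\prec b$ if $s$ is an initial segment of $b$. Define a continuous mapping $\iota\colon S\to Q^D$ by
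\[
\iota(b,x)_s=\begin{cases}x,&s\prec b,\\0,&\text{otherwise.}\end{cases}
\]
Let $X_0$ be the closed convex hull of $\iota(S)$ in $Q^D$.

(a) For $r\in D$ let $\tilde r$ be the sequence $r$ followed by infinitely many zeros. Define an operator $R_n$ on $(\er^\en)^D$ by
\[
(R_n\xi)_s=\sum_{r\in\{0,1\}^n,\ s\prec\tilde r}P_n\xi_r,\qquad s\in D.
\]
It depends on finitely many real coordinates of $\xi$, so it is continuous and of finite rank. Moreover, $R_n\iota(b,x)=\iota(P_nb,P_nx)$. Thus $R_n(X_0)\subset X_0$ by \eqref{eq:trunc}. If the length of $s$ is at most $n$, the equality $(R_n\xi)_s=P_n\xi_s$ holds on $\iota(S)$, hence on $X_0$. Therefore $R_n\xi\to\xi$ for $\xi\in X_0$.

(b) Countably many continuous affine functions separate the points of $K$, so we may assume that $0\in K\subset Q$. Put $b_n=1$ if $\ell_n\le1$ on $K$, and $b_n=0$ otherwise. Then $K\subset K_b$. If $x\in Q\setminus K$, there is a continuous functional $\ell$ on $\er^\en$ with $\max\ell(K)<1<\ell(x)$. It has finitely many nonzero coefficients, and a small perturbation makes them rational. Hence $x\notin K_b$. So $K=K_b$.

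Put $e(x)=\iota(b,x)$ for $x\in K$. This is a continuous affine mapping. Each $\xi\in X_0$ has the form $\int_S\iota\di m$ for a Radon probability $m$ on $S$. Denoting by $b|n$ the initial segment of $b$ of length $n$, we get
\[
\xi_{b|n}=\int_{\{(b',x)\in S\setsep b'|n=b|n\}}x\di m(b',x)\longrightarrow\int_{\{b\}\times K}x\di m(b',x).
\]
The limit lies in $K$, because $K$ is closed, convex and contains $0$. Hence
\[
\pi(\xi)=\lim_n\xi_{b|n}
\]
defines an affine mapping $\pi\colon X_0\to K$. It belongs to $\C_1(X_0,K)$ by Fact~\ref{F:basic}(d), and clearly $\pi(e(x))=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
(i)$\Rightarrow$(ii) The set $K=\ov{f(X)}$ is compact and convex, and $f\in\C_1(X,K)$ by Fact~\ref{F:basic}(d). Choose $g_n\in\fra_{\fin}(K,C)$ converging to the inclusion. Each $g_n(K)$ is a finite-dimensional compact convex set, so it has an internal point and the affine approximation property. By Proposition~\ref{P:suff},
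\[
g_n\circ f\in\fra_{\fin,1}(X,g_n(K))\subset\fra_{\fin,1}(X,C).
\]
Thus $f\in\fra_{\fin,2}(X,C)$, and Lemma~\ref{L:test} gives $f\in\fra_{\fin,1}(X,C)$.

The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i) Let $K\subset C$ be compact and convex, and put $\G=\fra_{\fin}(K,C)$. Take $R_n$, $e$ and $\pi$ from Proposition~\ref{P:univ}.

Let $g\in\fra(X_0,C_w)$. The mapping $g\circ R_n\circ e$ is affine, weakly continuous and has finite-dimensional range, so it belongs to $\G$. These mappings converge to $g\circ e$ pointwise weakly. Hence $g\circ e\in(\G)^w_1$. By transfinite induction, $g\circ e\in(\G)^w_{1+\alpha}$ whenever $g\in\fra_\alpha(X_0,C_w)$.

By (iii) this applies to $g=\pi$, whose range is $K$. Thus $\id_K=\pi\circ e$ satisfies condition (b) of Lemma~\ref{L:test}. Being continuous, it is a uniform limit of elements of $\G$.

Finally, (iv)$\Rightarrow$(ii) is trivial. If $C$ has an internal point, then (i)$\Rightarrow$(iv) is Proposition~\ref{P:suff}.
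\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:body} and Proposition~\ref{P:suff} give (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. For (iv)$\Rightarrow$(i) apply Theorem~\ref{T:convex} and Lemma~\ref{L:body} to $C=F$.
\end{proof}

\section{Target sets without internal points}\label{S:ex}

In this section we prove Example~\ref{E:convex}. The starting point is the mapping used in \cite[Example 2.22]{MeSta} and \cite[Example 2.3]{KS}. One linear inequality separates it from the continuous affine mappings. We enlarge its target by attaching all finite-dimensional pieces which respect this inequality.

\subsection{The construction}
Let $E$ be a separable reflexive space without the compact approximation property (see \cite[Proposition 2.12]{Ca}), and let $X=(B_E,w)$. Embed $E$ isometrically into $G=\C([0,1],\er)$. Fix finite-rank contractions $S_n$ on $G$ converging pointwise to the identity. The restrictions $S_n|_X$ show that the inclusion $\id\colon X\to G$ is of the first Baire class.

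The identity of $E$ is not in the closure of the compact contractions in the strong operator topology. By the Hahn--Banach theorem there are $x_1,\dots,x_m\in X$ and $\tau_1,\dots,\tau_m\in G^*$ such that the functional
\[
\lambda(h)=\sum_{k=1}^m\tau_k(h(x_k)-h(0)),\qquad h\colon X\to G,
\]
satisfies $\lambda(\id)>1$ and $\lambda(T|_X)\le\norm{T}$ for every compact operator $T$ on $E$.

Let $\Gamma_0=\{(t,y)\in\er\times E\setsep\norm{y}\le t\}$, with coordinate mappings $t_0$ and $y_0$. If $g\colon X\to\Gamma_0$ is affine and has relatively compact range, then
\begin{equation}\label{eq:zero}
\lambda(y_0\circ g)\le t_0(g(0)).
\end{equation}
Indeed, $y_0\circ g-y_0(g(0))$ is the restriction of a compact operator $T$ on $E$, and for $x\in X$ we have $\norm{Tx}=\frac12\norm{y_0(g(x))-y_0(g(-x))}\le t_0(g(0))$.

A \emph{block} $i$ consists of a finite-dimensional normed space $N_i$, a closed convex cone $\Gamma_i\subset N_i$, linear mappings $t_i\colon N_i\to\er$ and $y_i\colon N_i\to G$, and a number $\ep_i\in(0,1]$, such that
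\begin{itemize}
\item[(B1)] $\norm{y_i(z)}\le t_i(z)=\norm{z}$ and $\dist(y_i(z),E)\le\ep_it_i(z)$ for $z\in\Gamma_i$;
\item[(B2)] $\lambda(y_i\circ g)\le t_i(g(0))$ for every affine $g\colon X\to\Gamma_i$.
\end{itemize}
We identify each $N_i$ with some $\er^n$, so that the blocks form a set $I$. Let
\[
F=\er\oplus_1G\oplus_1\Bigl(\bigoplus_{i\in I}N_i\Bigr)_{\ell_1},
\]
with coordinate projections $t$, $y$ and $u=(u_i)_{i\in I}$. Let $J_0\colon\er\times E\to F$ be the natural inclusion. For $i\in I$ define $J_i\colon N_i\to F$ by
\[
t(J_iz)=t_i(z),\quad y(J_iz)=y_i(z),\quad u_i(J_iz)=\ep_iz,\quad u_j(J_iz)=0\text{ for }j\ne i.
\]
Then $\norm{J_iz}\le3t_i(z)$ for $z\in\Gamma_i$ and $i\in I\cup\{0\}$. Put
\[
\Gamma=\Bigl\{\sum_{i\in I\cup\{0\}}J_iz_i\setsep z_i\in\Gamma_i,\ \sum_it_i(z_i)<\infty\Bigr\},\qquad C=\{\gamma\in\Gamma\setsep t(\gamma)=1\},
\]
and define $f\colon X\to C$ by $f(x)=(1,x,0)$.

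The set $\Gamma$ is a convex cone. By (B1), on $\Gamma$ and hence on $\ov\Gamma$ we have
\begin{equation}\label{eq:cone}
\norm{y(\gamma)}\le t(\gamma),\qquad\dist(y(\gamma),E)\le\norm{u(\gamma)}\le t(\gamma).
\end{equation}
In particular, $C$ is bounded. For $i\in I$ the component $z_i$ of $\gamma\in\Gamma$ equals $Z_i\gamma$, where $Z_i=u_i/\ep_i$ is a bounded operator on $F$. For finite $A\subset I$ let $\Pi_A=\sum_{i\in A}J_iZ_i$. Both $\Pi_A$ and $\id_F-\Pi_A$ map $\Gamma$ into $\Gamma$.

\subsection{Verification of the properties}

\begin{proof}[Proof of Example~\ref{E:convex}]
\emph{Step 1. The cone $\Gamma$ is closed.}

Let $\gamma\in\ov\Gamma$. Then $Z_i\gamma\in\Gamma_i$ for $i\in I$, and $\gamma-\Pi_A\gamma\in\ov\Gamma$ for every finite $A$. Since $t\ge0$ on $\ov\Gamma$, we get $\sum_{i\in I}t_i(Z_i\gamma)\le t(\gamma)$. So $\gamma_0=\gamma-\sum_{i\in I}J_iZ_i\gamma$ is well defined, lies in $\ov\Gamma$ and satisfies $u(\gamma_0)=0$. By \eqref{eq:cone}, $\gamma_0\in J_0(\Gamma_0)$. Hence $\gamma\in\Gamma$.

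It follows that $C$ is closed and, by Fact~\ref{F:basic}(d), that $f\in\C_1(X,C)$.

\smallskip
\emph{Step 2. If $g\colon X\to\Gamma$ is affine and has relatively compact range, then $\lambda(y\circ g)\le t(g(0))$.}

Put $g_i=Z_i\circ g$ for $i\in I$. The function $t_i\circ g_i$ is nonnegative and affine on the symmetric set $X$, so it is at most $2t_i(g_i(0))$. Hence $\norm{J_ig_i(x)}\le6t_i(g_i(0))$ for $x\in X$. Thus $\sum_{i\in I}J_ig_i$ is a uniformly convergent series of bounded mappings with finite-dimensional ranges, and its sum has relatively compact range. Therefore $g-\sum_{i\in I}J_ig_i=J_0g_0$, where $g_0\colon X\to\Gamma_0$ is affine with relatively compact range. It remains to add inequality \eqref{eq:zero} for $g_0$ and inequalities (B2) for all $g_i$.

In particular, every $g\in\fra(X,C)$ satisfies $\lambda(y\circ g)\le1$. This inequality is preserved by pointwise limits, and $f$ violates it. So $f$ lies in no class $\fra_\alpha(X,C)$.

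\smallskip
\emph{Step 3. Let $0<\delta\le\frac12$, let $H\subset C$ be a compact convex set on which $\norm{u(\cdot)}\le\delta$, and let $\Delta=\{s\gamma\setsep s\ge0,\gamma\in H\}$. Then there is a bounded finite-rank operator $L$ on $F$ such that $L(\Delta)\subset\Gamma$, $t\circ L=t$ and $\norm{L\gamma-\gamma}\le5\delta\,t(\gamma)$ for $\gamma\in\Delta$.}

Choose a sequence $(\psi_k)$ in $F^*$ which separates the points of $H$ and satisfies $\abs{\psi_k}\le1$ on $H$. Equip $N^n=\er\times S_n(G)\times\ell_\infty^n$ with the maximum norm, and let $t^n$ and $y^n$ be the projections onto its first two factors. Define $q_n\colon F\to N^n$ by
\[
q_n(\gamma)=\bigl(t(\gamma),\,(1-\delta)S_ny(\gamma),\,(\psi_k(\gamma))_{k\le n}\bigr).
\]
The convex cone $q_n(\Delta)$ is closed, being generated by a compact subset of $\{t^n=1\}$. For all large $n$ we have $\norm{S_ny(\gamma)-y(\gamma)}\le\delta\,t(\gamma)$ on $\Delta$. For these $n$ it follows from \eqref{eq:cone} that
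\[
i_n=(N^n,q_n(\Delta),t^n,y^n,2\delta)
\]
satisfies (B1). We claim that one of these quintuples also satisfies (B2).

Suppose not. Then for all large $n$ there is an affine $g_n\colon X\to q_n(\Delta)$ with $\lambda(y^n\circ g_n)>t^n(g_n(0))$. Since $\norm{g_n(x)}=t^n(g_n(x))\le2t^n(g_n(0))$ and $g_n\ne0$, we may normalize so that $t^n(g_n(0))=1$. For $x\in X$ choose $\tilde g_n(x)\in\Delta$ with $q_n(\tilde g_n(x))=g_n(x)$. All these points lie in the compact set $\Delta\cap\{t\le2\}$. Let $g$ be the pointwise limit of $(\tilde g_n)$ along a free ultrafilter.

The functions $t\circ\tilde g_n$ and $\psi_k\circ\tilde g_n$, $k\le n$, are affine. Hence $t\circ g$ and all $\psi_k\circ g$ are affine. As $t$ and the $\psi_k$ separate the points of the convex set $\Delta$, the mapping $g$ is affine. Its range is relatively compact and $t(g(0))=1$. Finally, $y^n\circ g_n\to(1-\delta)\,y\circ g$ pointwise along the ultrafilter. So $(1-\delta)\lambda(y\circ g)\ge1$, contrary to Step 2. This proves the claim.

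Take $n$ as in the claim, so that $i=i_n$ is a block, and put $L=J_i\circ q_n$. Then $L(\Delta)\subset\Gamma$ and $t\circ L=t$. For $\gamma\in\Delta$,
\begin{align*}
\norm{L\gamma-\gamma}&\le\norm{(1-\delta)S_ny(\gamma)-y(\gamma)}+\norm{u(L\gamma)}+\norm{u(\gamma)}\\
&\le(2\delta+2\delta+\delta)\,t(\gamma).
\end{align*}

\smallskip
\emph{Step 4. The set $C$ has the affine approximation property.}

Let $K\subset C$ be compact and convex, and let $0<\delta\le\frac12$. By compactness there is a finite $A\subset I$ with $\sum_{i\in I\setminus A}\norm{u_i(\gamma)}\le\delta^2$ for $\gamma\in K$. Put $o=(1,0,0)\in C$ and
\[
r(\gamma)=\gamma-\Pi_A\gamma+\delta o,\qquad\gamma\in K.
\]
Then $r(\gamma)\in\Gamma$, $\delta\le t(r(\gamma))\le1+\delta$ and $\norm{u(r(\gamma))}\le\delta^2$. So Step 3 applies to the compact convex set $H=\{r(\gamma)/t(r(\gamma))\setsep\gamma\in K\}$. With the resulting operator $L$ define
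\[
g(\gamma)=\frac{\Pi_A\gamma+Lr(\gamma)}{1+\delta},\qquad\gamma\in K.
\]
We have $g(\gamma)\in\Gamma$ and $t(g(\gamma))=1$, so $g\in\fra_{\fin}(K,C)$. Moreover,
\[
(1+\delta)(g(\gamma)-\gamma)=Lr(\gamma)-r(\gamma)+\delta(o-\gamma),
\]
and $\norm{o-\gamma}\le2$ by \eqref{eq:cone}. Hence $\norm{g(\gamma)-\gamma}\le7\delta$ on $K$.
\end{proof}

\section{Sharpness of the assumptions and an open problem}\label{S:sharp}

The assumption that $C$ has nonempty interior cannot be omitted from Theorem~\ref{T:main}(ii). To see this, take for $C$ a closed subspace of $\C([0,1],\er)$ without the approximation property, and apply the theorem to $C$ itself.

Theorem~\ref{T:main} does not extend to quasi-complete locally convex spaces. Let $E$ be a reflexive Banach space without the approximation property. Then $E_w$ is quasi-complete. It has the approximation property, since for any $\tau_1,\dots,\tau_n\in E^*$ there is a finite-rank operator $L$ with $\tau_k\circ L=\tau_k$ for all $k$. Nevertheless, Theorem~\ref{T:main} gives an affine $f\in\C_1(X_0,E)\subset\C_1(X_0,E_w)$ which lies in no class $\fra_\alpha(X_0,E_w)$.

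One may also fix the domain and let the target vary. For simplices and for dual balls of $L_1$-preduals the Mokobodzki theorem holds with values in every \fr space \cite[Theorem 2.6]{KS}. For $X_0$ it does not, although the identity of $X_0$ has finite-dimensional affine approximations. We do not know the answer to the following question.

\begin{question}
Let $X$ be a compact convex set such that $\fra(X,\er)^*$ has the approximation property. Is every affine Baire-one mapping from $X$ to a \fr space $F$ an element of $\fra_1(X,F)$?
\end{question}

\end{document}
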